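\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hatF}{\widehat{F}}
\newcommand{\hatQ}{\widehat{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\nbhd}{Nbhd}

\begin{document}
\title{Tunnel number, Heegaard genus and integral Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K'$ be a hyperbolic knot in $S^3$ with bridge number $b$, and suppose that an integral Dehn surgery on $K'$ gives a manifold of Heegaard genus $g$. We show that if the surgery slope is not the boundary slope of an essential surface of genus at most $g$, then the tunnel number of $K'$ is at most $5g+C(\log b)^2$, where $C$ is a universal constant. Under a hypothesis of the same kind, Baker, Gordon and Luecke bounded the tunnel number in terms of $g$ for non-integral surgeries, and they conjectured a bound for all surgeries. We obtain the integral case up to the additive term $C(\log b)^2$.
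\end{abstract}
\maketitle

\section{Introduction}

Let $K'$ be a knot in $S^3$ with exterior $X$, and let $M=K'(p/q)$, $q\ge 1$, be the result of a non-trivial Dehn surgery on it. Write $K$ for the core of the surgery solid torus. A Heegaard surface of $X$ is also one of $M$, so the Heegaard genus of $M$ and the tunnel number of $K'$ satisfy $g(M)\le t(K')+1$. This paper is about inequalities in the other direction.

\begin{conj}[Baker--Gordon--Luecke {\cite[Conjecture 1.11]{bgl1}}]\label{conj}
The tunnel number of a knot in $S^3$ is bounded by a function of the Heegaard genus of any one of its non-trivial Dehn surgeries.
\end{conj}

The case $g(M)=0$ is the knot complement theorem \cite{gl}. The case $g(M)=1$, $q\ge2$ follows from the Cyclic Surgery Theorem \cite{cgls}. For a fixed knot, most slopes lower the Heegaard genus by at most one \cite{mr,rieck,rs}, and Futer and Purcell \cite{fp} make this effective in terms of the length of the slope. Blair, Campisi, Johnson, Taylor and Tomova \cite{bcjtt} bound $g(M)$ from below for knots of large bridge distance.

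Following \cite{bgl1}, call a slope a \emph{$g$--boundary slope} if it is the boundary slope of a connected, orientable, essential surface in $X$ of genus at most $g$. Baker, Gordon and Luecke show that if $K'$ is hyperbolic, $q\ge2$, and $p/q$ is not a $g(M)$--boundary slope, then $t(K')$ is at most a linear function of $g(M)$ \cite[Corollary 1.10]{bgl1}. They do this by bounding the bridge number of $K$ in $M$.

That route is closed when $q=1$, since the bridge number of $K$ can then be arbitrarily large even for a fixed $M$ of genus $2$ \cite{bgl2}. Yet the integral case is the one that contains the lens space surgeries on hyperbolic knots, where the Berge Conjecture \cite{berge} predicts $t(K')=1$. For integral surgery on a general knot we know of no earlier published improvement on the trivial bound $t(K')\le b(K')-1$, where $b(K')$ is the bridge number. Our main result is the following.

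\begin{thmmain}
There is a constant $C$ with the following property. Let $K'$ be a hyperbolic knot in $S^3$, let $M=K'(p)$ with $p\in\mathbb Z$, and let $K$ be the core of the surgery solid torus. Suppose that $K$ has a thin position, with respect to a genus $g$ Heegaard splitting of $M$, which is a bridge position. Let $Q\subset X$ be a meridional planar surface with $u$ boundary components which is either
\begin{itemize}
\item[(a)] essential; or
\item[(b)] the bridge sphere of a thin position of $K'$ which is a bridge position.
\end{itemize}
Then $t(K')\le 5g+C(\log u)^2$.
\end{thmmain}

Logarithms are natural, and the proof shows that $C=3\cdot10^7$ works.

\begin{cor}\label{cor:bridge}
Let $K'$ be a hyperbolic knot in $S^3$, and suppose that $K'(p)$, $p\in\mathbb Z$, has Heegaard genus $g$. If $p$ is not a $g$--boundary slope, then
\[ t(K')\le 5g+9C(\log b(K'))^2 .\]
\end{cor}

\begin{proof}
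By \cite[Lemma 2.2]{bgl1}, a thin position of $K$ with respect to a genus $g$ splitting is a bridge position. Put $K'$ in thin position, and let $b=b(K')\geq 2$. The width is at most $2b^2$. By \cite{thompson}, either this is a bridge position, or compressing a thin level gives an essential meridional planar surface. In both cases Theorem~\ref{thm:main} applies with $u\le 2b^2\le b^3$.
\end{proof}

With \cite{bgl1}, this covers every non-trivial surgery on a hyperbolic knot whose slope is not a $g$--boundary slope. If the tunnel numbers $t$ of a sequence of hyperbolic knots tend to infinity, while such surgeries on them have bounded genus, then their bridge numbers are at least $e^{c\sqrt t}$ for some $c>0$. Alternative (a) removes the bridge number altogether for knots with a small tangle decomposition.

\begin{cor}\label{cor:tangle}
In the situation of Corollary~\ref{cor:bridge}, suppose that $K'$ has an essential $n$--string tangle decomposition. Then $t(K')\le 5g+C(\log 2n)^2$.
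\end{cor}

\begin{proof}
Take $Q$ to be the decomposing sphere in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
We do not prove Conjecture~\ref{conj}. Two things are missing. The first is to remove the term $(\log u)^2$, which comes only from the number of rounds in \S\ref{sec:proof}. The second is to remove the hypothesis on the slope, which excludes finitely many slopes for each knot \cite{hatcher}.
\end{remark}

Throughout, $K'$, $M$, $K$, $g$, $Q$ and $u$ are as in Theorem~\ref{thm:main}. Then $u\ge4$, and $g\ge1$ by \cite{gl}. We assume that $K$ cannot be isotoped into the Heegaard surface, since otherwise $t(K')\le g$. We write $T=\bdry X$, $\mu$ for the meridian of $K'$, and $\gamma$ for the surgery slope.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
Let $F\subset X$ be the punctured bridge surface of $K$. We take as tunnels a few of the arcs of $Q\cap F$. Once some arcs have been chosen, others come for free: if a disk face of either graph of intersection has just one side not yet obtained, that side can be slid across the face onto the others. We aim to obtain almost all of $F$ in this way. That suffices, because the complement of $F$ consists of two handlebodies.

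In \S\ref{sec:graphs} we position $Q$ and $F$, and describe how the arcs obtained so far divide each surface into \emph{pieces}. Pieces that behave like disks are called \emph{islands}. In \S\ref{sec:stages} we set up the count of tunnels.

The key point is Lemma~\ref{lem:meet}. It says that we may assume each island of $Q$ meets each island of $F$, with at most four exceptions, in the end of an arc not yet obtained. If $F$ has many islands, then one of them meets only boundedly many parallel families of such arcs. One tunnel from each of these families therefore reaches all the islands of $Q$ at once. If most of $Q$ is made of annuli rather than islands, we use instead the count of annuli in \S\ref{sec:annuli}. Either way, the number of families in $Q$ drops by a definite factor, so there are $O(\log u)$ rounds. Each round costs $O(\log u)$ tunnels. The process ends when $F$ has few islands, and what is left of $F$ costs about $5g$ tunnels.

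Lemma~\ref{lem:meet} is deduced from the combinatorial theorem of Gordon and Luecke \cite{gl}. It is an analogue, for surfaces that may be compressible, of Scharlemann's theorem that curves compressing in two different fillings must intersect \cite{sch1}. The repeated merging of pieces is modelled on Bor\r{u}vka's spanning tree algorithm for planar graphs.

\section{Fat vertexed graphs}\label{sec:graphs}

\subsection{Thin position and bridge position}
We use width, thin position and bridge position as in \cite{gabai} and \cite[\S2.1]{bgl1}. Let $\hatF$ be the bridge surface of $K$ and let $F=\hatF\cap X$. In case (b) of the theorem we say that $Q$ is \emph{bridge}.

\begin{lemma}\label{lem:thin}
Let $S=F$, or let $S=Q$ if $Q$ is bridge. Let $D\subset X$ be an embedded disk whose boundary consists of a properly embedded arc in $S$ and an arc $c\subset T$. Suppose $c$ lies in a curve that crosses each component of $\bdry S$ exactly once. The interior of $D$ is allowed to meet $S$.
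\begin{enumerate}
\item The interior of $c$ misses $\bdry S$. We call $D$ \emph{high} or \emph{low} according as $c$ lies above or below $S$.
\item A high disk and a low disk cannot be disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Extended radially to the knot, $D$ guides an isotopy of a subarc of the knot into the bridge surface. If $\Int c$ meets $\bdry S$, this subarc has at least two critical points. After the isotopy and a perturbation it has at most one, which contradicts thinness.

For (2), move both subarcs into the bridge surface. If they have no common endpoint, we can then put a maximum below a minimum. If they have one, two critical points cancel. Both moves reduce the width. If they have two, the knot lies in the bridge surface, which is excluded.
\end{proof}

Since $\Delta(\mu,\gamma)=1$, we may, and always will, make each component of $\bdry Q$ meet each component of $\bdry F$ exactly once.

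\begin{defn}
A transverse arc $e$ of $Q\cap F$ is \emph{$F$--bad} if it cuts a disk off $Q$. It is \emph{$Q$--bad} if $e$ and an arc of $\bdry F$ bound an embedded disk in $X$ that coincides with $F$ near its boundary. It is \emph{bad} in either case. A bad arc is called high or low according to its disk.
\end{defn}

An arc that cuts a disk off $F$ is $Q$--bad. We use the wider notion because we will later compress $F$.

\begin{lemma}\label{lem:oneside}
Suppose $Q$ and $F$ are transverse. The $F$--bad arcs are all high or all low. If $Q$ is bridge, the same is true of the $Q$--bad arcs. If $Q$ is essential, there are no $Q$--bad arcs.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thin}(1), distinct $F$--bad arcs cut off disjoint disks, so the first statement follows from Lemma~\ref{lem:thin}(2). A $Q$--bad arc joins distinct components of $\bdry Q$ and is homotopic rel endpoints into $T$. This is impossible if $Q$ is essential.

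Now let $Q$ be bridge. It splits $X$ into compression bodies $V_+$ and $V_-$ in the sense of Casson and Gordon \cite{cg}, whose negative boundaries are the upper and lower annuli of $T$. This splitting is strongly irreducible, since disjoint compressing disks on opposite sides would give disjoint high and low disks.

We claim that if a curve $a\subset Q$ bounds an embedded disk $D\subset X$ transverse to $Q$, then $a$ is null-homotopic in $V_+$ or in $V_-$. This is Scharlemann's no nesting lemma \cite[Lemma 2.2]{sch2}, and his proof applies here. Induct on $|\Int D\cap Q|$. Let $D_0$ be the component of $D$ cut along $Q$ that contains $a$, and say $D_0\subset V_-$. If the other boundary curves of $D_0$ are all null-homotopic in $V_-$, then so is $a$. Otherwise, by induction and strong irreducibility, those that are essential in $Q$ all bound disks in $V_+$. Attach $2$--handles to $V_-$ along them. Then $a$ is null-homotopic in the resulting manifold. It lies on the compressed copy of $Q$, which is incompressible in that manifold by \cite[Theorem 2.1]{cg}. So $a$ is trivial in the compressed surface, and hence null-homotopic in $V_+$.

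Let $e$ be a high $Q$--bad arc. Let $a$ be the frontier in $Q$ of a neighborhood of $e$ and the two components of $\bdry Q$ that it joins. Two copies of the disk for $e$, joined around the upper annulus, form a disk bounded by $a$. By the claim, $a$ bounds a disk in $V_+$ or $V_-$, and this disk cuts off a single bridge. Since $u\ge4$, only the upper bridge joins these two punctures. So $e$ lies in the boundary of a high disk contained in $V_+$. In the same way a low $Q$--bad arc lies in the boundary of a low disk contained in $V_-$. By Lemma~\ref{lem:thin}(2) both cannot occur.
\end{proof}

\begin{prop}\label{prop:position}
After an isotopy, $Q$ and $F$ are transverse and at most four arcs of $Q\cap F$ are bad.
\end{prop}

\begin{proof}
Suppose $Q$ is bridge. We use the two-parameter family of \cite[\S1]{gl} and \cite{rieck}. Embed products $Q\times[0,1]$ and $F\times[0,1]$ in $X$, with levels $Q_s$ and $F_r$, so that every $\bdry Q_s$ meets every $\bdry F_r$ minimally. Push a finger of $Q_1$ along an upper bridge disk until it runs close to $T$ across the full width of one component of $\bdry F\times[0,1]$. Then $Q_1$ meets every $F_r$ in a transverse arc that cuts a high disk off $F_r$. Treat $Q_0$, $F_1$ and $F_0$ in the same way. The four fingers approach $T$ over disjoint rectangles, so they do not interfere. Finally make the family generic.

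Let $U_Q^+$ be the set of $(s,r)\in[0,1]^2$ for which some component of $Q_s\cap F_r$ is a transverse arc that is $Q$--bad and high. Define $U_Q^-$, $U_F^+$ and $U_F^-$ similarly. These sets are open. Transverse positions are dense, so Lemma~\ref{lem:oneside} gives $U_Q^+\cap U_Q^-=U_F^+\cap U_F^-=\emptyset$. The sets $U_Q^\pm$ contain one pair of opposite sides of the square, and the sets $U_F^\pm$ contain the other pair. By the Poincar\'e--Miranda theorem some point lies in none of the four sets.

At that point the surfaces have at most two tangencies. In a nearby transverse position, every bad arc comes from a component of the intersection that contained a tangency. These components give rise to at most four arcs.

If $Q$ is essential, keep it fixed and apply the same argument to the interval of levels $F_r$.
\end{proof}

\subsection{The graphs $G_Q$ and $G_F$}
Form the usual graphs $G_Q\subset\hatQ$ and $G_F\subset\hatF$. Their fat vertices are the disks capping off $Q$ and $F$, and their edges are the arcs of $Q\cap F$.

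Choose a component of $G_Q$ that lies in a disk containing no other vertices. Shrink this disk so that its boundary runs close to the component. \emph{From now on $Q$ denotes the part of the original surface in this disk, and we keep only the arcs of intersection that lie in it.} The outer boundary of $Q$ lies in $\Int X$. We cap it off abstractly by an extra fat vertex $\infty$ with no edges, and call the resulting sphere $\hatQ$.

A \emph{face} is a component of $Q$ or $F$ cut along the edges, circles of intersection being ignored. Its \emph{sides} are the edges in its boundary, counted with multiplicity. Every face of $Q$ is a disk, except for the annulus next to $\infty$.

Suppose some circle of $Q\cap F$ bounds a disk in a face of $F$. Take an innermost such disk, and use a parallel copy of it to replace the disk that its boundary bounds in $Q$. This changes neither the graphs nor the set of bad edges. So we may assume the following.
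\begin{itemize}
\item[(G1)] Apart from $\infty$, the graph $G_Q$ is connected and has at most $u$ vertices.
\item[(G2)] No circle of $Q\cap F$ bounds a disk in a face of $F$. In particular the disk faces of $Q$ and $F$ have disjoint interiors.
\item[(G3)] At most four edges are bad.
\end{itemize}

\subsection{Closed sets of edges}
A \emph{subcomplex} is the union of $T$, some edges, and some disk faces all of whose sides are among these edges. For a set $E$ of edges, let $Z(E)$ be the largest subcomplex with edge set $E$, and let $C(E)$ be its exterior in $X$.

\begin{defn}
A set $E$ of edges is \emph{closed} if no disk face of $Q$ or $F$ has exactly one side outside $E$. The \emph{closure} of a set is the smallest closed set containing it.
\end{defn}

Fix a closed set $E$, and call the edges outside $E$ \emph{deep}. In $\hatQ$ or $\hatF$, take a regular neighborhood of the fat vertices and the edges of $E$. No deep edge is boundary parallel in the complement of this neighborhood, since an outermost one would cut off a disk face with exactly one deep side. In particular, each disk component of the complement is a face of $Z(E)$. Add these disks to the neighborhood. The components of the result are the \emph{pieces}, and the remaining complementary components are the \emph{regions}. With its fat vertices removed, each piece other than $\infty$ is properly embedded in $\nbhd(Z(E))$. The \emph{boundary curves} of a piece are the curves along which it meets the regions.

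A \emph{class} is a parallelism class of deep edges in a region of $\hatQ$ or of $\hatF$. Two consecutive edges of a class are the only deep sides of a disk face. We record two consequences of these observations.
\begin{itemize}
\item[(C1)] A region $R$ contains at most $\max\{1,-3\chi(R)\}$ classes.
\item[(C2)] A closed set that contains $E$ and one edge of a class contains the whole class.
\end{itemize}

\begin{defn}
A boundary curve of a piece is \emph{null} if it is null-homotopic in $C(E)$. There is one exception. The curve $\bdry\infty$ is declared not null, and if the region next to $\infty$ is an annulus, so is its other boundary curve.

An \emph{island} is a planar piece with at most one boundary curve that is not null. An annular region is \emph{essential} if it is not next to $\infty$ and neither of its boundary curves is null.
\end{defn}

By (G1), every null curve in $\hatQ$ is crossed by a deep edge, and every essential annular region of $\hatQ$ contains a class.

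\begin{lemma}\label{lem:annularregion}
Let $R$ be an annular region that is not next to $\infty$. Either both boundary curves of $R$ are null, or $R$ is essential and is an incompressible annulus properly embedded in $C(E)$.
\end{lemma}

\begin{proof}
This is clear if $R\subset C(E)$. Otherwise, by (G2), $R$ is a region of $\hatF$ that meets some $Q$--faces of $Z(E)$ in core circles. Each such circle bounds a disk in its $Q$--face. Follow $R$ from one of its boundary curves to the first circle, and continue with a parallel copy of that disk. This gives a disk in $C(E)$, so both boundary curves are null.
\end{proof}

\section{Stages}\label{sec:stages}

Let $Y$ be a compact $3$--manifold and $B$ a union of components of $\bdry Y$. Let $\tau(Y,B)$ be the least number of $1$--handles needed to build $Y$ from $B\times I$ by attaching $1$--, $2$-- and $3$--handles. Thus $t(K')=\tau(X,T)$. Heegaard genus is additive under cutting along disks, by Haken's lemma \cite[Lemma 1.1]{cg}. We use this in two forms.
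\begin{itemize}
\item[(H1)] Cutting $Y$ along a disk disjoint from $T\subset\bdry Y$, and keeping the component that contains $T$, does not increase $\tau(Y,T)$.
\item[(H2)] Cutting a union of manifolds with connected boundary along disks does not increase the sum of $\tau(Y,\bdry Y)$ over the components $Y$.
\end{itemize}

A \emph{hole} is a ball in $\Int X$, or a compact submanifold of $\Int X$ bounded by a torus that is compressible in $X$. A hole of the second kind is a solid torus, or a knot exterior contained in a ball of $X$. As in Fox's re-embedding, we may replace such a knot exterior by a solid torus in which the longitude of the knot bounds a disk. The ball remains a ball, so the new manifold is again homeomorphic to $X$. There is a map from the old manifold to the new one which is the identity outside the hole. It induces an isomorphism on the fundamental group of every Dehn filling. Holes disjoint from the given one remain holes.

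\begin{defn}
A \emph{stage} is a compact connected submanifold $A\subset X$ containing a collar of $T$, together with a collection of disjoint holes in $\Int A$. We require that no component of the exterior of $A$ be a hole. Let $\overline A\subset\overline X\cong X$ be the result of replacing the knotted holes of the collection by solid tori. Put
\[ n(A)=\tau(\overline A,T),\qquad r(A)=-\chi(\bdry A)/2 .\]
The stage \emph{carries} a subcomplex $Z$ if its exterior is a union of components of the exterior of $Z$.
\end{defn}

We call $\bdry A-T$ the \emph{frontier} of $A$. As $A$ is a connected subset of $S^3$, each component of its exterior has connected boundary. The frontier of a stage contains no sphere and at most one torus, and such a torus is parallel to $T$.

If some components of the exterior of a submanifold are holes, we \emph{complete} it to a stage by adding them to the submanifold and to the collection. In $\overline A$ this only attaches $2$-- and $3$--handles.

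\begin{lemma}\label{lem:seeds}
Suppose the stage $A$ carries a subcomplex $Z$. Let $E$ be the closure of the set consisting of the edges of $Z$ and $k$ further edges. Then $Z(E)$ is carried by a stage $A'$ with $n(A')\le n(A)+k$ and $r(A')\le r(A)+k$.
\end{lemma}

\begin{proof}
Add the cells of $Z(E)$ in turn, ignoring those already in $A$. Each of the $k$ edges is a $1$--handle. Every other new edge is the only missing side of some disk face, and adding it together with that face changes the manifold by an isotopy. The remaining faces are $2$--handles. Then complete.

For the second inequality, consider the sum of $\max\{0,\operatorname{genus}-1\}$ over the components of the frontier. It equals $r$ for a stage. A $1$--handle raises it by at most one, and the other steps do not raise it.
\end{proof}

The next lemma is needed only when $M$ has a lens space summand. We write $A(\gamma)$ and $A(\mu)$ for the Dehn fillings of $A$ along $T$.

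\begin{lemma}\label{lem:torsion}
If $A$ is a stage and $A(\gamma)$ contains a punctured lens space with non-trivial fundamental group, then $t(K')\le n(A)$.
\end{lemma}

\begin{proof}
Say that a connected submanifold $Y\subset X$ containing a collar of $T$ \emph{has torsion} if $\pi_1(Y(\gamma))$ contains an element of finite order with non-trivial image in $\pi_1(M)$. The stage $A$ has torsion. Hence so does $\overline A\subset\overline X\cong X$, by the maps above. It suffices to show that $t(K')\le\tau(Y,T)$ whenever $Y$ has torsion.

Fill in the spheres of the frontier of $Y$ with balls. If the frontier compresses outside $Y$, attach a $2$--handle. If it compresses inside $Y$, cut along the disk and keep the component $Y'$ containing $T$. In the second case $\pi_1(Y(\gamma))$ is the free product of $\pi_1(Y'(\gamma))$ with $\mathbb Z$ or with the group of a submanifold of $S^3$. The latter factor is torsion-free. So both operations preserve torsion, and by (H1) neither increases $\tau$. Both simplify the frontier, so we may assume that it is empty or incompressible in $X$. If it is empty, then $Y=X$ and we are done.

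Otherwise $Y$ is irreducible and $\bdry$--irreducible. The frontier compresses in $S^3$, hence in $Y(\mu)$. The manifold $Y(\gamma)$ has non-empty boundary without spheres and has torsion in its fundamental group, so it is reducible. Scharlemann's theorem \cite{sch1} says that if an irreducible, $\bdry$--irreducible manifold has a $\bdry$--reducible filling and a different, reducible filling on the same torus, then the core of the first filling is cabled. So $K'$ is cabled, which contradicts its hyperbolicity.
\end{proof}

\section{Collections of annuli}\label{sec:annuli}

Any number of disjoint annuli can be added to a stage at a cost that depends only on $r$. What matters later is that $r$ itself does not increase.

\begin{lemma}\label{lem:annuli}
Let $A$ be a stage, and let $\calA$ be a collection of disjoint incompressible annuli properly embedded in its exterior. Let $A'$ be the completion of $A\cup\nbhd(\calA)$. Then
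\[ n(A')\le n(A)+6r(A)+3 \qquad\text{and}\qquad r(A')=r(A). \]
\end{lemma}

\begin{proof}
The curves $\bdry\calA$ are essential in the frontier of $A$. So attaching the annuli creates no sphere in the frontier and does not change its Euler characteristic. This gives $r(A')=r(A)$.

The curves $\bdry\calA$ fall into $k\le 3r(A)+1$ parallel families. Enclose the families in disjoint annuli $B_1,\dots,B_k$ in the frontier. Let $N$ be a regular neighborhood of $\calA\cup\bigcup B_i$ in the exterior of $A$. Then $N$ is a circle bundle over a thickened graph $\Gamma$, whose vertices are the $B_i$ and whose edges are the annuli of $\calA$. The thickened graph is planar, since otherwise $N\subset S^3$ would contain a Klein bottle or a non-separating torus. So the tori of $\bdry N$ correspond to the faces of the components of $\Gamma$, each component being drawn in its own sphere. Let $c$ be the number of these components.

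At most $k$ of the tori contain some $B_i$, and each component of $N$ has at least one such torus. Each of the other tori bounds a component of the exterior of $A\cup N$. With at most one exception that component is a hole, and becomes a solid torus in $\overline{A'}$. Call the torus \emph{regular} if the fiber of $N$ is a longitude of this solid torus.

In each component of $N$, at most two of the tori filled by solid tori are not regular. Indeed, the filled component embeds in $S^3$. If the fiber were a meridian of one solid torus and not a longitude of another, we would find a punctured lens space or a non-separating sphere in $S^3$. If three of the solid tori contained exceptional fibers, some knot exterior would be Seifert fibered over the disk with three exceptional fibers. But the only Seifert fibered knot exteriors are those of torus knots.

So at most $k+2c+1$ tori of $\bdry N$ are not regular. By Euler's formula, $|\calA|=k+|\bdry N|-2c$. Hence $|\calA|$ exceeds the number of regular tori by at most $2k+1$.

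In the dual graph of $\Gamma$, choose a spanning forest each of whose trees contains exactly one face that is not regular. Take that face as the root. Each regular face then has one edge of $\Gamma$ leading towards its root. Let $\calA_0$ be the set of the remaining edges, so that $|\calA_0|\le 2k+1\le 6r(A)+3$.

We now build $\overline{A'}$ from $\overline A$. First attach the annuli of $\calA_0$, using one $1$--handle and one $2$--handle for each. Next, working from the leaves of the forest towards the roots, add each regular solid torus together with the annulus leading towards its root. Their union is a solid torus attached along a single longitudinal annulus, so this does not change the manifold. Finally fill in the remaining holes, which needs no $1$--handles.
\end{proof}

\section{Islands}\label{sec:islands}

In this section $E$ is a closed set of edges and $A$ is a stage carrying $Z(E)$. An island of $\hatF$ is \emph{good} if no edge of $E$ contained in it is bad.

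\begin{lemma}\label{lem:meet}
Let $Q_0\ne\infty$ be an island of $\hatQ$, and let $F_0$ be a good island of $\hatF$. Then either $t(K')\le n(A)$, or some deep edge has an endpoint that lies both on a vertex of $Q_0$ and on a vertex of $F_0$.
\end{lemma}

\begin{proof}
Suppose there is no such edge. View $Q_0$ and $F_0$ as surfaces in $\nbhd(Z(E))$. Their boundary curves on $\bdry C(E)$ are then disjoint, and by (G2) $Q_0\cap F_0$ consists of edges of $E$.

Each island has at least one boundary curve. Leave one boundary curve of each alone, choosing the one that is not null if there is one. Cap off all the others by disjoint disks in $C(E)$. We obtain surfaces $Q_1$ and $F_1$ which extend to disks in $S^3$ and in $M$. They meet in the same edges, and the outer boundary of each is disjoint from the other surface.

We claim that no edge $e$ of $Q_1\cap F_1$ cuts off a disk of $F_1$ or $Q_1$ together with an arc $c\subset T$. If it cuts a disk off $F_1$, then $e$ is $Q$--bad. If it cuts off a disk of $Q_1$ containing no cap, then $e$ is $F$--bad. Neither can happen, as $F_0$ is good. Suppose $e$ cuts off a disk $D\subset Q_1$ containing a cap. The boundary of the cap is a null curve, so it is crossed by a deep edge. The end of that edge in $Q_0$ lies in $D$, hence its endpoint lies in the interior of $c$. Thus $\Int c$ meets $\bdry F$, contradicting Lemma~\ref{lem:thin}(1). This proves the claim.

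Let $\widehat P_1\subset S^3$ and $\widehat P_2\subset M$ be the boundaries of thin regular neighborhoods of the two disks, and put $P_i=\widehat P_i\cap X$. These are properly embedded planar surfaces with boundary slopes $\mu$ and $\gamma$. They meet in four parallel copies of each edge of $Q_1\cap F_1$, and in nothing else. By the claim, no arc of $P_1\cap P_2$ is boundary parallel in either surface.

For such a pair of planar surfaces in the exterior of a knot in $S^3$, Gordon and Luecke prove that the graph in the meridional surface $P_1$ contains a Scharlemann cycle \cite[Proposition 2 and its proof]{gl}. A regular neighborhood of the union of $\widehat P_2$, the face of this cycle, and the arc of $K$ along which its corners run is a punctured lens space with non-trivial fundamental group.

This punctured lens space lies in $A'(\gamma)$, where $A'$ is obtained from $A$ by adding those caps that are not already in $A$ and completing. The caps are $2$--handles, so $n(A')\le n(A)$. Now apply Lemma~\ref{lem:torsion}.
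\end{proof}

Let $i(E)$ be the number of islands of $\hatF$. Let $\nu(E)$ be the number of null curves in $\hatF$, and let $x(E)$ be the sum of $-\chi(R)$ over the regions $R$ of $\hatF$.

\begin{lemma}\label{lem:countF}
We have $x(E)+\nu(E)\le 2i(E)+2g-2$. If $i(E)\ge g/4+8$, then some good island of $\hatF$ meets at most $124$ classes of $\hatF$.
\end{lemma}

\begin{proof}
Write $x,\nu,i$ for the three numbers. For each piece, add the number of its null boundary curves to its Euler characteristic. The result is at most $2$ for an island and at most $0$ for any other piece. The Euler characteristics of the pieces sum to $\chi(\hatF)+x$. This gives the inequality.

The islands have at most $\nu+i$ boundary curves in all, so at most $\nu+i$ annular regions are adjacent to islands. By (C1), the number of classes meeting islands is at most
\[ 3x+\nu+i\le 7i+6g . \]
If $i\ge g/4+8$, this is at most $31i$. Each class meets at most two islands. By (G3), at least $i-4\ge i/2$ islands are good. So one of them meets at most $124$ classes.
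\end{proof}

Let $m(E)$ be the number of pieces of $\hatQ$, including $\infty$. Let $\Phi(E)$ be the number of classes of $\hatQ$.

\begin{lemma}\label{lem:countQ}
Put $m=m(E)$. Then $\Phi(E)\le 3m$. If $m\ge20$, then $\hatQ$ has at least $m/8$ essential annular regions, or at least $m/16$ islands other than $\infty$.
\end{lemma}

\begin{proof}
The pieces and regions of the sphere $\hatQ$ are the vertices of a tree. So if the regions have $d_1,d_2,\ldots$ boundary curves, then $\sum(d_j-1)=m-1$, and each $d_j\ge2$. By (C1), the $j$th region contains at most $3(d_j-1)$ classes. This gives the first statement.

Let $k$ be the number of essential annular regions. A region with $d_j\ge3$ has $d_j\le\frac32(d_j-1)$. By Lemma~\ref{lem:annularregion}, the number of boundary curves that are not null is therefore at most $\frac32(m-1)+2k+2$. A piece that is not an island has at least two of these. If $k<m/8$, it follows that fewer than $\frac78m+\frac14$ pieces fail to be islands. So the number of islands other than $\infty$ is at least $\frac18m-\frac54\ge\frac1{16}m$.
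\end{proof}

The last lemma of this section is where we use that $\hatF$ is a bridge surface.

\begin{lemma}\label{lem:finish}
If $i(E)<g/4+8$, then $t(K')\le n(A)+6r(A)+5g+31$.
\end{lemma}

\begin{proof}
Let $\calA$ be the union of the essential annular regions of $\hatF$. By Lemma~\ref{lem:annularregion}, we may apply Lemma~\ref{lem:annuli} to those that lie outside $A$. This gives a stage $A'$ with $n(A')\le n(A)+6r(A)+3$. The exterior of $A'$ is a union of components of the exterior of $Z(E)\cup\calA$.

Each of the other regions $R$ of $\hatF$ has $\chi(R)<0$ or is an annulus with null boundary. It can be cut into a disk by $1-\chi(R)$ arcs. By Lemma~\ref{lem:countF}, the total number of these arcs is at most
\[ 2x(E)+\nu(E)\le 5g+28 .\]
Let $W$ be the exterior in $X$ of the union of $T$, the pieces of $\hatF$, and $\calA$. Drilling the arcs out of $W$, and then cutting along the resulting disks, gives the exterior of $T\cup F$. This consists of two handlebodies. Hence the sum of $\tau(Y,\bdry Y)$ over the components $Y$ of $W$ is at most $5g+28$.

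The $Q$--faces of $Z(E)$ are disjoint disks properly embedded in $W$, by (G2) and Lemma~\ref{lem:annularregion}. They may meet the arcs just used, but (H2) applies regardless. Cutting $W$ along them gives the exterior of $Z(E)\cup\calA$. So the sum of $\tau(Y,\bdry Y)$ over the components $Y$ of the exterior of $A'$ is at most $5g+28$. These components, together with $\overline{A'}$, make up $\overline X\cong X$. Therefore $t(K')\le n(A')+5g+28$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{thm}\label{thm:main}
There is a constant $C$ with the following property. Let $K'$ be a hyperbolic knot in $S^3$, let $M=K'(p)$ with $p\in\mathbb Z$, and let $K$ be the core of the surgery solid torus. Suppose that $K$ has a thin position, with respect to a genus $g$ Heegaard splitting of $M$, which is a bridge position. Let $Q\subset X$ be a meridional planar surface with $u$ boundary components which is either
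\begin{itemize}
\item[(a)] essential; or
\item[(b)] the bridge sphere of a thin position of $K'$ which is a bridge position.
\end{itemize}
Then $t(K')\le 5g+C(\log u)^2$.
\end{thm}

\begin{proof}
Position $Q$ and $F$ as in \S\ref{sec:graphs}. We construct an increasing sequence of closed sets $E$, each with a stage $A$ carrying $Z(E)$. We begin with the closure of the empty set. By Lemma~\ref{lem:seeds}, applied to a collar of $T$, it is carried by a stage with $n=r=0$.

We stop as soon as $t(K')\le n(A)$, or $i(E)<g/4+8$, or $m(E)<20$. Otherwise put $m=m(E)$ and perform one of the following two rounds. By Lemma~\ref{lem:countQ}, at least one of them is available.

\medskip
\noindent\textbf{Annulus round.} Suppose $\hatQ$ has at least $m/8$ essential annular regions. Let $E'$ be the closure of $E$ together with all the edges in these regions. Each of these regions is a union of edges and disk faces. By Lemmas~\ref{lem:annularregion}, \ref{lem:annuli} and~\ref{lem:seeds}, $Z(E')$ is carried by a stage $A'$ with
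\[ n(A')\le n(A)+6r(A)+3,\qquad r(A')\le r(A). \]
The set $E'$ contains at least $m/8$ of the classes of $\hatQ$.

\medskip
\noindent\textbf{Island round.} Suppose $\hatQ$ has at least $m/16$ islands other than $\infty$. By Lemma~\ref{lem:countF}, some good island $F_0$ of $\hatF$ meets at most $124$ classes of $\hatF$. Let $E'$ be the closure of $E$ together with one edge from each of these classes. By Lemma~\ref{lem:seeds}, $Z(E')$ is carried by a stage $A'$ with
\[ n(A')\le n(A)+124,\qquad r(A')\le r(A)+124. \]
By (C2), $E'$ contains every deep edge with an end on $F_0$. Since $t(K')>n(A)$, Lemma~\ref{lem:meet} shows that each island of $\hatQ$ other than $\infty$ meets one of these edges. A class meets at most two islands. So, by (C2) again, $E'$ contains at least $m/32$ of the classes of $\hatQ$.

\medskip
Edges that are parallel for $E$ and do not lie in $E'$ remain parallel for $E'$. Since $\Phi(E)\le 3m$, either round gives
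\[ \Phi(E')\le\Phi(E)-\frac m{32}\le\frac{95}{96}\,\Phi(E). \]
At the start, $\Phi\le 3(u+1)\le u^2$ by (G1) and Lemma~\ref{lem:countQ}. So the process stops after $N\le192\log u$ rounds.

Suppose it stops with $m(E)<20$. Then $\Phi(E)<60$. Add one edge from each class of $\hatQ$ and take the closure. This raises $n$ and $r$ by less than $60$, and now $E$ contains every edge. The only piece of $\hatQ$ other than $\infty$ is an island, and there are no deep edges. If $i(E)\ge g/4+8$, then $\hatF$ has a good island, and Lemma~\ref{lem:meet} gives $t(K')\le n(A)$.

In every case, then, we reach a stage $A$ for which $t(K')\le n(A)$ or $i(E)<g/4+8$. Put $\rho=124N+60$. Every stage in the sequence has $r\le\rho$, and the last one has $n\le\rho+N(6\rho+3)$. Using Lemma~\ref{lem:finish} in the second case, we obtain
\[ t(K')\le 5g+28+\rho+(N+1)(6\rho+3). \]
Since $N\le192\log u$ and $u\ge4$, the right side is at most $5g+3\cdot10^7(\log u)^2$.
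\end{proof}

\end{document}
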